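# Strictly polynomially rich Mal'cev algebras: a short proof, and heredity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger, Kapl and Rossi characterized the finite Mal'cev algebras all of whose homomorphic images are strictly $k$-polynomially rich, assuming congruence regularity when $k=1$. We give a short proof of their theorems from textbook facts. A minimal counterexample to interpolation lies in a single matrix space, where the question is decided by affine circuits. The proof also shows that the assumption on homomorphic images is unnecessary.

## 1. Introduction

Throughout, $\mathbf A$ is a finite algebra with $|A|>1$ and a polynomial $d$ satisfying $d(x,y,y)=d(y,y,x)=x$.

### Definitions

An interval $I[\alpha,\beta]$ of $\operatorname{Con}\mathbf A$ is *prime* if $\alpha\prec\beta$, and *abelian* if $[\beta,\beta]\le\alpha$. Its *centralizer* $(\alpha:\beta)$ is the largest $\zeta$ with $[\zeta,\beta]\le\alpha$. Put
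$$\rho(\alpha,\beta)=\{(x,y,z,w)\in A^4: x\mathrel\beta y\mathrel\beta z,\ d(x,y,z)\mathrel\alpha w\}.$$

Let $T\subseteq A^k$ and $f:T\to A$. We call $f$ *polynomial* (*modulo $\delta$*) if it agrees on $T$ with a polynomial operation (modulo $\delta$). It *preserves* a relation if it sends coordinatewise related points of $T$ to related values. It is *type-preserving* if it preserves all congruences and all $\rho(\alpha,\beta)$ with $I[\alpha,\beta]$ abelian and prime.

The algebra $\mathbf A$

- is *strictly $k$-polynomially rich* if every $k$-ary type-preserving partial function is polynomial;
- is *strictly $k$-affine complete* if every $k$-ary congruence-preserving partial function is polynomial;
- is *neutral* if it has no abelian prime interval;
- is *congruence regular* if each congruence is determined by any one of its classes;
- satisfies *(SC1)* if $(\theta:\theta^+)\le\theta^+$ for each meet irreducible congruence $\theta$, where $\theta^+$ is its unique upper cover.

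A congruence $\mu>0$ is *homogeneous* if all prime intervals below $\mu$ are projective to each other and none is projective to a prime interval above $\mu$. A *homogeneous series* is a chain $0=\mu_0<\dots<\mu_\ell=1$ in which each $\mu_i/\mu_{i-1}$ is homogeneous in $\mathbf A/\mu_{i-1}$.

For $k\le3$, the series is *(CT$k$)* if each factor $I[\mu_{i-1},\mu_i]$ is tame and either has type **3**, or has type **2** and fits a row for $k$ in the following table. The *sizes* are the numbers $|(a/\beta)/\alpha|$, for $a\in A$ and prime subintervals $I[\alpha,\beta]$ of the factor.

| $k$ | subtype $q$ | height | allowed sizes |
|---|---|---|---|
| 1 | 2 | 1 | $1,2,4,8$ |
| 1 | 3 | 1 | $1,3,9$ |
| 1 | 2, 3, 5 | any | $1,q$ |
| 2 | 2, 3 | 1 | $1,q$ |
| 3 | 2 | 1 | $1,2$ |

### Previous results

Hagemann and Herrmann [HH] showed that strict affine completeness is equivalent to neutrality; see also [A]. Polynomial richness and (SC1) are due to Idziak and Słomczyńska [IS]. Homogeneous congruences were studied in [IS, AI, AM, R]. The main results of Aichinger, Kapl and Rossi [AKR, Theorems 3.7–3.10] are these.

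1. For $k\le3$, (SC1) and a (CT$k$) homogeneous series imply strict $k$-polynomial richness.
2. Let $k\in\{2,3\}$, or let $k=1$ and $\mathbf A$ be congruence regular. All homomorphic images of $\mathbf A$ are strictly $k$-polynomially rich if and only if (SC1) holds and every homogeneous series is (CT$k$).
3. For $k\ge4$, all homomorphic images are strictly $k$-polynomially rich if and only if $\mathbf A$ is neutral. This is also equivalent to strict $l$-affine completeness for $l=2$, and for all $l\ge2$.

Theirs is the only proof I know. It first proves Kapl's classification of strictly $k$-polynomially rich modules over simple rings, in twelve cases. It then interpolates layer by layer along a homogeneous series, with separate arguments for different kinds of factor. These arguments use Rossi's theorems [R] on polynomial retractions onto congruence classes, polynomial isomorphisms between classes, and patching across centralizer classes.

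### The result

Call $I[\delta,\nu]$, with $\delta<\nu$, *linear* if it is abelian and, as a lattice, complemented and directly indecomposable. For example, every abelian prime interval is linear. Section 2 identifies the classes of $\nu/\delta$ with matrix spaces $F^{n_i\times m}$ over a finite field $F$. The *parameters* of the interval are $q=|F|$, $n=\max n_i$, and its height $m$. Set
$$N(2)=3,\qquad N(3)=2,\qquad N(5)=1,\qquad N(q)=0\ \text{ otherwise}.$$
Call the interval *$k$-admissible* if
$$kn\le N(q)\qquad\text{and}\qquad(m=1\ \text{ or }\ kn=1).$$

**Theorem.** *Let $k\ge1$, and consider the following statements.*

- **(a)** *$\mathbf A$ is strictly $k$-polynomially rich.*
- **(b)** *Every homomorphic image of $\mathbf A$ is strictly $k$-polynomially rich.*
- **(c)** *$\mathbf A$ satisfies (SC1), and every linear interval is $k$-admissible.*

*Then:*

1. *(c) $\Rightarrow$ (b) $\Rightarrow$ (a).*
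2. *If $k\ge2$ or $\mathbf A$ is congruence regular, then (a) $\Rightarrow$ (c).*
3. *Assume (SC1) and $k\le3$. Homogeneous series exist, and any given one is (CT$k$) if and only if (c) holds.*
4. *For $k\ge4$ and $l\ge2$, (c) is equivalent to neutrality and to strict $l$-affine completeness.*

This contains all four theorems of [AKR]. Besides the proof, what is new is part 2, which assumes (a) where [AKR] assumes (b). Thus, under the hypothesis of part 2, strict $k$-polynomial richness passes to homomorphic images. Also, strict $4$-polynomial richness of $\mathbf A$ alone implies strict affine completeness; [AKR, Corollary 2.3] needs arity $5$.

Parts 1 and 2 use neither homogeneous series nor tame congruence theory. Those enter only in Section 6, to translate (c) into the language of [AKR]. No result of [AKR] or [R] is assumed. Kapl's classification is the special case in which $\mathbf A$ is the $M_n(F)$-module $F^{n\times m}$.

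## 2. Standard facts and coordinates

We add all constants to $\mathbf A$ as basic operations, which changes nothing in the theorem. An *$\eta$-block* of $A^k$ is a product of $k$ classes of $\eta$. We write $I[\alpha,\beta]\nearrow I[\gamma,\eta]$ (*transposes up*) if $\beta\wedge\gamma=\alpha$ and $\beta\vee\gamma=\eta$. Projectivity is the equivalence relation generated by $\nearrow$.

We use the following textbook facts [MMT, FM].

**(F1)** The subalgebras of $\mathbf A^2$ are the congruences. Congruences permute, so $\operatorname{Con}\mathbf A$ is modular and projective intervals are isomorphic.

**(F2)** The commutator is monotone, lies below the meet, and is compatible with quotients. Projective intervals have the same centralizer, and are both abelian or both nonabelian. We have $[\kappa,\nu]\le\theta$ if and only if
$$p(a,c)\mathrel\theta p(b,c)\ \Longrightarrow\ p(a,e)\mathrel\theta p(b,e)\tag{TC}$$
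for all polynomials $p$ and all tuples $a\mathrel\nu b$ and $c\mathrel\kappa e$.

**(F3)** If $I[\alpha,\beta]$ is abelian, polynomials preserve $\rho(\alpha,\beta)$. If $[\nu,\nu]=0$, each $\nu$-class is, for any choice of zero, an abelian group on which $d(x,y,z)=x-y+z$.

### The module of an abelian interval

We recall Freese's construction (see [FM, Chapter 9]). Let $I[\delta,\nu]$ be abelian. Work in $\mathbf A/\delta$, so that $\delta=0$. Let the $\nu$-classes be $C_i$, with zeros $0_i$. Let $R_{ij}$ be the set of polynomial maps $C_j\to C_i$ sending $0_j$ to $0_i$.

By (F3), polynomials commute with $x-y+z$ on each $\nu$-block. Hence the members of $R_{ij}$ are additive, and the polynomial maps $C_{j_1}\times\dots\times C_{j_k}\to C_i$ are exactly
$$r_1(x_1)+\dots+r_k(x_k)+c\qquad(r_h\in R_{ij_h},\ c\in C_i).$$

The matrices $(r_{ij})$ form a ring $R$ acting faithfully on $M=\bigoplus C_i$. This ring contains the projections onto the $C_i$, so each submodule has the form $\bigoplus W_i$ with $W_i\le C_i$. The partition into cosets of the $W_i$ is preserved by polynomials, so it is a congruence. Conversely, each congruence $\eta\le\nu$ arises in this way from $W_i=0_i/\eta$. Thus $I[\delta,\nu]$ is the submodule lattice of $M$.

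This lattice is complemented exactly when $M$ is semisimple. It is then the product of the lattices of the isotypic components, each of which is a subspace lattice. So the interval is linear exactly when $M\cong V^m$ for a simple module $V$ and some $m\ge1$.

In that case Wedderburn's theorems give $R=\operatorname{End}_F(V)$ for a finite field $F$. The projections split $V$ as $\bigoplus F^{n_i}$. Hence $C_i=F^{n_i\times m}$, and $R_{ij}$ consists of all left multiplications by $n_i\times n_j$ matrices. Write a tuple of matrices as one matrix by stacking its entries. In $\mathbf A/\delta$ we obtain:

**(L1)** The polynomial maps from a $\nu$-block to a $\nu$-class are exactly the maps $X\mapsto PX+Q$.

**(L2)** The congruences in $I[\delta,\nu]$ correspond to the subspaces $U\le F^m$. Two points $X,Y$ of a block are congruent when all rows of $X-Y$ lie in $U$.

### Invariance of the parameters

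If $I[\alpha,\beta]\nearrow I[\gamma,\eta]$, then for each $a\in A$ the map
$$(a/\beta)/\alpha\to(a/\eta)/\gamma,\qquad x/\alpha\mapsto x/\gamma,\tag{1}$$
is injective because $\beta\wedge\gamma=\alpha$, and surjective because $\eta=\beta\circ\gamma$. These bijections commute with polynomials.

**Lemma 1.** *The parameters of a linear interval are well defined. Its nontrivial subintervals, and all intervals projective to them, are linear with the same $q$ and $n$.*

*Proof.* Linearity follows from (L2), (F1) and (F2). For a subinterval $I[\alpha,\beta]$ of height $h\ge1$, consider the numbers $|p(a/\beta)/\alpha|$, with $a\in A$ and $p$ a unary polynomial. If $p$ acts as $X\mapsto PX+Q$ on the class of $a$, this number is $q^{h\operatorname{rank}P}$. So the numbers are exactly $1,q^h,\dots,q^{nh}$. Together with $h$ they determine $q$ and $n$, and by (1) they are invariant under projectivity. ∎

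## 3. Affine circuits

Let $F$ be a field with $q$ elements and let $T\subseteq F^r$. A map $g$ from $T$ to an $F$-vector space is a *Freiman map* if, for all $x,y,z,w\in T$,
$$x-y+z=w\ \Longrightarrow\ g(x)-g(y)+g(z)=g(w).$$
The next lemma accounts for the numerical thresholds, which were found by Kapl (see [AKR, Theorem 5.1]).

**Lemma 2.** *If $r\le N(q)$, every Freiman map on a subset of $F^r$ extends to an $F$-affine map. If $r>N(q)$, some Freiman map from a subset of $F^r$ to $F$ does not.*

*Proof.* An *affine dependence* is a relation $\sum\lambda_xx=0$ with $\sum\lambda_x=0$. A *circuit* is a minimal affinely dependent set. It has between $3$ and $r+2$ points. Its nonzero dependence is unique up to a scalar and has no zero coefficient. The dependences of circuits in $T$ span all dependences in $T$, so a map extends affinely if and only if it respects them.

Let $r\le N(q)$. Up to order and scaling, each circuit has coefficients
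$$(1,1,-1,-1)\qquad\text{or}\qquad(1,1,-2).\tag{2}$$
Indeed:

- For $q=2$, the number of points is even and at most $5$.
- For $q=3$, there are three or four coefficients $\pm1$ with sum zero.
- For $q=5$, there are three coefficients from $\{\pm1,\pm2\}$. No two are opposite, so two are equal.

For other $q$ we have $r=0$ and there are no circuits. Freiman maps respect both patterns in (2), which proves the first claim.

Conversely, any $s\ge3$ nonzero scalars with sum zero are the coefficients of a circuit in $F^{s-2}$: choose $s-1$ affinely independent points and solve for the last one. Take $s=N(q)+3$. For $q=2,3,5$ use, respectively,
$$(1,1,1,1,1,1),\qquad(1,1,1,1,-1),\qquad(1,1,1,2).$$
Otherwise use $(1,\lambda,-1-\lambda)$ with distinct nonzero entries. This excludes at most five values of $\lambda$, and only $0$ and $1$ when $q=4$.

None of these lists has a pattern in (2). So whenever $x-y+z-w=0$ within the circuit, the left side cancels formally over $F$. Every map on the circuit is therefore a Freiman map. The indicator function of one point does not extend affinely. ∎

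## 4. Sufficiency

The following lemma replaces the layer-by-layer interpolation. Passing to a maximal subalgebra that omits a tuple is the method of critical relations of Kearnes and Szendrei [KS]. We prove what we need directly.

**Lemma 3.** *Assume (SC1). Let $f:T\to A$ preserve congruences. Suppose that $f$ is not polynomial, but all its proper restrictions are. Then there are congruences $\nu$ and $\theta_t\prec\nu$ $(t\in T)$ such that, with $\delta=\bigwedge_t\theta_t$,*

- *$T$ lies in one $\nu$-block;*
- *$[\nu,\nu]\le\delta$;*
- *$f$ is not polynomial modulo $\delta$.*

*Proof.* Constants are polynomial, so $|T|\ge2$. Choose $S\le\mathbf A^T$ maximal among the subalgebras that contain all polynomial functions on $T$ and omit $f$. For distinct $s,t\in T$ put
$$\theta_t=\{(u(t),v(t)):u,v\in S\text{ agree off }t\},\qquad
\kappa_{st}=\{(u(s),u(t)):u\in S\}.$$
By (F1) these are congruences. In particular, $\kappa_{st}=\kappa_{ts}$.

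For a congruence $\eta$, let $S[t,\eta]$ consist of the functions obtained from members of $S$ by changing the value at $t$ within its $\eta$-class. This is a subalgebra containing $S$, and
$$S[t,\theta_t]=S.\tag{3}$$
Indeed, if $u,v\in S$ agree off $t$ and $w\in S$ has $w(t)=u(t)$, then $d(w,u,v)\in S$ is $w$ with its value at $t$ changed to $v(t)$. This argument applies to any subalgebra of $\mathbf A^T$.

*Step 1: $\theta_t$ is meet irreducible.* Choose a polynomial $f_t$ agreeing with $f$ off $t$. By (3), $(f_t(t),f(t))\notin\theta_t$. If $\eta>\theta_t$, then $S[t,\eta]\ne S$, so $f\in S[t,\eta]$ by maximality. Thus some $u\in S$ agrees with $f$ off $t$ and satisfies
$$f_t(t)\mathrel{\theta_t}u(t)\mathrel\eta f(t).$$
Hence $\theta_t$ has the unique upper cover $\nu_t=\theta_t\vee\operatorname{Cg}(f_t(t),f(t))$.

*Step 2: $[\kappa_{st},\nu_t]\le\theta_t$.* The subalgebra $S[s,\nu_s]$ contains $S$ and $f$, so its analogue of $\theta_t$ contains $\nu_t$. Apply (3) to this subalgebra and a constant function. We find that for each $(a,b)\in\nu_t$ there is $u\in S$ with
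$$u(t)=b,\qquad u=a\ \text{ off }\{s,t\}.$$
For each $(c,e)\in\kappa_{st}$ there is $v\in S$ with $v(s)=c$ and $v(t)=e$. When $a,b,c,e$ are tuples, choose $u,v$ entry by entry.

For any polynomial $p$, the two members
$$d\bigl(p(u,v),\,p(u,c),\,p(a,c)\bigr)\qquad\text{and}\qquad p(a,v)$$
of $S$ agree at $s$, where $v=c$, and off $\{s,t\}$, where $u=a$. Their values at $t$ are therefore $\theta_t$-related:
$$d\bigl(p(b,e),p(b,c),p(a,c)\bigr)\mathrel{\theta_t}p(a,e).$$
This gives (TC).

*Step 3: $\kappa_{st}=\nu_t$.* Step 2 and (SC1) give $\kappa_{st}\le\nu_t$. The definitions give $\theta_t\le\kappa_{st}$. Since $S$ contains the coordinate projections, $s$ and $t$ lie in one $\kappa_{st}$-block. Hence
$$f(t)\mathrel{\kappa_{st}}f(s)=f_t(s)\mathrel{\kappa_{st}}f_t(t),$$
and so $\nu_t\le\kappa_{st}$.

It follows that $\nu_t=\kappa_{st}=\kappa_{ts}=\nu_s$ for all $s\ne t$. Call this congruence $\nu$. Then $T$ lies in one $\nu$-block, and Step 2 gives $[\nu,\nu]\le\delta$. If a polynomial agreed with $f$ modulo $\delta$, changing its values one at a time by (3) would put $f$ in $S$. ∎

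**Proof of part 1.** Condition (c) passes to quotients, so it suffices to prove (c) $\Rightarrow$ (a). Take a counterexample $f:T\to A$ with $|A|$ minimal, and then with $|T|$ minimal. The function $f$ induces a type-preserving function on each quotient, so it is polynomial modulo every nonzero congruence.

Thus $\delta=0$ in Lemma 3. So $\nu$ is abelian, $T$ lies in one $\nu$-block, and $f(T)$ lies in one $\nu$-class. The module $M$ of $I[0,\nu]$ is semisimple, because the $\theta_t$ give maximal submodules with zero intersection.

Suppose $M$ is not isotypic. Then $M=M_1\oplus M_2$ with nonzero submodules whose projections $\pi_1,\pi_2$ belong to $R$. Choose polynomials $p_1,p_2$ agreeing with $f$ modulo $M_2,M_1$, respectively. Then $f=\pi_1p_1+\pi_2p_2$ is polynomial, a contradiction. So $I[0,\nu]$ is linear, and hence $k$-admissible.

*Case $m=1$.* The block is $F^r$ with $r\le kn\le N(q)$. Since $f$ preserves $\rho(0,\nu)$, it is a Freiman map. By Lemma 2 and (L1), it is polynomial.

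*Case $m>1$.* Now $k=n=1$ and $N(q)\ge1$. As $f$ is not constant, both the block and the target class are $F^m$. By (L2), for distinct $x,y\in T$ there is a scalar $\lambda_{xy}$ with
$$f(x)-f(y)=\lambda_{xy}(x-y).$$
For distinct $x,y,z\in T$, the three scalars coincide. If the points are not collinear, compare coefficients in
$$\lambda_{xy}(x-y)+\lambda_{yz}(y-z)=\lambda_{xz}(x-z).$$
If they are collinear, their direction corresponds to an atom $\eta$, and $f$ preserves $\rho(0,\eta)$. By Lemma 2 with $r=1$, $f$ is affine on these three points, so again the scalars coincide.

Hence all $\lambda_{xy}$ equal one scalar $\lambda$, and $f(x)=\lambda x+c$ is polynomial. Both cases contradict the choice of $f$. ∎

## 5. Necessity

One criterion verifies all our counterexamples directly in $\mathbf A$. This is what removes the assumption on homomorphic images.

**Lemma 4.** *Let $T$ lie in one $\beta$-block and $f(T)$ in one $\beta$-class. Then $f$ is type-preserving provided that*

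- *(i) for each $\eta<\beta$, the restriction of $f$ to each $\eta$-block is polynomial;*
- *(ii) $f$ preserves $\rho(\gamma,\beta)$ whenever $I[\gamma,\beta]$ is abelian and prime.*

*Proof.* We must check each congruence $\eta$, and $\rho(\gamma,\eta)$ for each abelian prime interval $I[\gamma,\eta]$. Both relations only relate points of a single $\eta$-block. If $\eta\not\ge\beta$, they are preserved by (i), applied to $\eta\wedge\beta$.

If $\eta\ge\beta$, then $f$ clearly preserves $\eta$. On each $\beta$-class, $\rho(\gamma,\eta)$ coincides with $\rho(\gamma\wedge\beta,\beta)$. If $\gamma\ge\beta$, this is the full relation on the class. Otherwise $I[\gamma\wedge\beta,\beta]\nearrow I[\gamma,\eta]$, and (ii) applies. ∎

**Proof of part 2.** Assume (a).

*Step 1: (SC1) holds.* The test functions here are variants of those in [IS, Lemma 12] and [AKR, Section 7]. Suppose $\theta$ is meet irreducible and $(\theta:\theta^+)\not\le\theta^+$. Choose $\beta\le(\theta:\theta^+)$ minimal with $\beta\not\le\theta^+$. Then $\beta^-=\beta\wedge\theta^+$ is the largest congruence strictly below $\beta$. Since $\theta\vee\beta\ge\theta^+$, modularity gives $\theta\vee\beta^-=\theta^+$. So we can pick $(a,b)\in\beta^-\setminus\theta$.

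If $k\ge2$, pick $(c,e)\in\beta\setminus\beta^-$ and define $f$ on $\{a,b\}\times\{c,e\}$ by
$$f(x,c)=a,\qquad f(x,e)=x.$$
Any further arguments are held constant.

If $k=1$, regularity provides $c\in(a/\beta)\setminus(a/\beta^-)$. Put $e=a$ and define
$$f(a)=a,\qquad f(b)=b,\qquad f(c)=f(d(b,a,c))=a.$$

In both cases the domain lies in one $\beta$-block and meets exactly two $\beta^-$-blocks. On one of them $f$ is constant, and on the other it is a projection. Also, $f$ is constant modulo $\beta^-$. By Lemma 4 and (a), a polynomial $p$ interpolates $f$.

Put $g(x,y)=p(x,y)$ in the first case and $g(x,y)=p(d(x,a,y))$ in the second. Then
$$g(a,c)=g(b,c),\qquad g(a,e)=a,\qquad g(b,e)=b.$$
Since $[\beta,\theta^+]\le\theta$, (TC) gives $a\mathrel\theta b$, a contradiction.

*Step 2: an inadmissible interval gives a counterexample in a quotient.* Suppose a linear interval $I[\delta,\nu]$ is not $k$-admissible. By Lemma 1 we may shrink it so that either $m=1$ and $kn>N(q)$, or $m=2$ and $kn\ge2$. Take a class $C=F^{n\times m}$ of $\nu/\delta$. We construct a partial map $g$ from $C^k=F^{kn\times m}$ to $C$ such that, in $\mathbf A/\delta$:

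- **(G1)** $g$ is not polynomial;
- **(G2)** $g$ preserves $\rho(\theta,\nu)$ whenever $\delta\le\theta\prec\nu$;
- **(G3)** if $g(X)\ne g(Y)$, then $X-Y$ has rank $m$.

For $m=1$, take the nonaffine Freiman map of Lemma 2, with $F$ embedded in $F^n$.

For $m=2$, use Kapl's three-point configuration from [AKR, Section 5]. Padding all matrices with zero rows, put
$$X_0=0,\quad X_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad X_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad g(X_0)=g(X_1)=0,\quad g(X_2)=(0\ \ 1).$$
Both $X_2-X_0$ and $X_2-X_1$ have rank $2$, which gives (G3). If $g(X)=PX+Q$, the three points force $Q=0$, $P_{11}=0$ and $P_{11}=1$, in turn. This gives (G1).

For (G2), it suffices that $g$ be polynomial modulo $\theta$. By (L2), congruence modulo $\theta$ means $Xw=Yw$ for a fixed nonzero column $w=(w_1,w_2)^{\mathsf T}$. Take $P=(1\ \ 0)$ if $w_1=0$, and $P=(0\ \ w_2/w_1)$ otherwise, padded with zeros. Then $PX_jw=g(X_j)w$ for $j=0,1,2$.

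*Step 3: lift the counterexample to $\mathbf A$.* Choose $\beta$ minimal with $\beta\vee\delta=\nu$. Since $\nu=\beta\circ\delta$, the elements $x\in C$ have representatives $\sigma(x)\in A$ in a single $\beta$-class. Define $f(\sigma X)=\sigma g(X)$, applying $\sigma$ coordinatewise to $X\in C^k$. We check the conditions of Lemma 4.

If $\eta<\beta$, then $\eta\vee\delta<\nu$. By (G3) and (L2), $f$ is constant on each $\eta$-block. This gives (i).

If $\gamma\prec\beta$, put $\theta=\gamma\vee\delta<\nu$. Then $\theta\not\ge\beta$, so $\theta\wedge\beta=\gamma$ and $I[\gamma,\beta]\nearrow I[\theta,\nu]$. Hence $\theta\prec\nu$, and $\rho(\gamma,\beta)$ coincides with $\rho(\theta,\nu)$ on each $\beta$-class. So (G2) gives (ii).

Thus $f$ is type-preserving. By (G1) it is not polynomial, contradicting (a). ∎

**Proof of part 4.** For $k\ge4$ no linear interval is $k$-admissible, so (c) implies neutrality. Conversely, a neutral algebra has no linear intervals and has $(\theta:\theta^+)=\theta$ for every meet irreducible $\theta$. So it satisfies (c) in every arity. Its congruence-preserving functions are type-preserving, and part 1 makes it strictly $l$-affine complete for every $l$.

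Finally, suppose $I[\alpha,\beta]$ is abelian and prime, and take $(a,b)\in\beta\setminus\alpha$. The function on $\{a,b\}^2$ with value $b$ at $(b,b)$ and value $a$ elsewhere preserves congruences but violates (TC). Holding further arguments constant shows that $\mathbf A$ is not strictly $l$-affine complete for any $l\ge2$. ∎

## 6. Translation to homogeneous series

It remains to prove part 3, so assume (SC1). Call the projectivity class of a prime interval its *colour*. By the Jordan–Hölder theorem for modular lattices, all maximal chains of an interval have the same colours with the same multiplicities.

Every prime interval $I[\alpha,\beta]$ transposes up to some $I[\theta,\theta^+]$ with $\theta$ meet irreducible: take $\theta\ge\alpha$ maximal with $\theta\not\ge\beta$. By (SC1), the centralizer is $\theta^+$ in the abelian case and $\theta$ otherwise. So by (F2), **the colour determines $\theta^+$, and a nonabelian colour determines $\theta$.**

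The next lemma is known (see [IS, AM, R]). We include a short proof.

**Lemma 5.** *Homogeneous series exist. Each factor of such a series is linear, or is nonabelian and prime.*

*Proof.* Given $\mu>0$, let $\chi$ be the colour of some prime interval $I[\alpha,\mu]$. Let $\theta_1,\dots,\theta_s$ be all the meet irreducibles for which $I[\theta_j,\theta_j^+]$ has colour $\chi$. They have a common upper cover $\nu\ge\mu$. Put
$$\mu'=\mu\wedge\theta_1\wedge\dots\wedge\theta_s<\mu.$$
Form this meet one $\theta_j$ at a time. Each step is trivial or transposes up to $I[\theta_j,\nu]$, so $\chi$ is the only colour in $I[\mu',\mu]$. It does not occur in $I[0,\mu']$, since a prime interval there cannot transpose up to any $I[\theta_j,\nu]$.

Choose $\mu>0$ minimal such that $I[0,\mu]$ and $I[\mu,1]$ share no colour; the congruence $1$ has this property. Then $I[0,\mu']$ and $I[\mu',1]$ share no colour either. Hence $\mu'=0$ and $\mu$ is homogeneous. Repeating in $\mathbf A/\mu$ gives a homogeneous series.

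Now let $\mu$ be any homogeneous congruence. All prime intervals below it have colour $\chi$, so again $\mu'=0$. If $\chi$ is nonabelian, then $s=1$ and $\mu$ is an atom.

If $\chi$ is abelian, then $[\mu,\mu]\le\mu\wedge[\nu,\nu]\le\mu'=0$. Since $0$ is a meet of lower covers of $\mu$, the module of $I[0,\mu]$ is semisimple. Its composition factors are $\bigoplus_i(0_i/\beta)/\alpha$, for $\alpha\prec\beta\le\mu$. Composing the bijections (1) along a projectivity gives an $R$-isomorphism between any two of them, because addition and the maps in $R_{ij}$ are polynomial. So the module is isotypic, and $I[0,\mu]$ is linear.

Apply this in each $\mathbf A/\mu_{i-1}$. ∎

**Lemma 6.** *Fix a homogeneous series. For each linear interval $I[\delta,\nu]$ with parameters $(q,n,m)$, some factor is linear with parameters $(q,n,m')$, where $m'\ge m$.*

*Proof.* We use induction on the length of the series. All prime intervals of a subspace lattice are projective, so $I[\delta,\nu]$ has a single colour $\chi$.

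Suppose $\chi$ occurs in $I[0,\mu_1]$. By Lemmas 5 and 1, this factor is linear with the same $q$ and $n$. Since $\chi$ does not occur above $\mu_1$, the factor has height at least $m$ by Jordan–Hölder.

Otherwise $\delta\wedge\mu_1=\nu\wedge\mu_1$, because $I[\delta\wedge\mu_1,\nu\wedge\mu_1]$ transposes up to a subinterval of $I[\delta,\nu]$. By modularity, $I[\delta,\nu]\nearrow I[\delta\vee\mu_1,\nu\vee\mu_1]$. Apply Lemma 1 and the induction hypothesis in $\mathbf A/\mu_1$. ∎

To read the definition of (CT$k$), we need these standard facts from tame congruence theory [HM].

- In a Mal'cev algebra, a nonabelian prime interval is tame of type **3**.
- An interval isomorphic to a nontrivial finite subspace lattice is tight, and hence tame (Chapter 1 and Theorem 2.11 of [HM]).
- Modulo $\delta$, a trace of a tame interval $I[\delta,\nu]$ has the form $\varepsilon(C)\subseteq C$, for a class $C$ of $\nu/\delta$ and an idempotent unary polynomial $\varepsilon$. It has more than one element, and every unary polynomial mapping it into itself is constant or bijective on it (Chapter 2 of [HM]).

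Type **2** with subtype $q$ means that the algebra induced on this set is polynomially equivalent to a vector space over the $q$-element field.

**Proof of part 3.** Consider a trace of a linear interval. By (L1), $\varepsilon(X)=PX+Q$ on $C$. After a translation and row operations, $\varepsilon(C)$ consists of the matrices supported on the first $r=\operatorname{rank}P\ge1$ rows. If $r\ge2$, setting the second row to zero is a polynomial map that is neither constant nor bijective on this set. So $r=1$, and by (L1) the induced operations are the maps $\sum\lambda_hx_h+c$ on $F^m$. Hence the interval is tame, of type **2** and subtype $q$.

Its sizes are the numbers $q^{n_i}$. The rows for $k$ in the table of Section 1 therefore list exactly the $k$-admissible parameters. By Lemma 5, homogeneous series exist, and such a series is (CT$k$) if and only if its linear factors are $k$-admissible. Decreasing $m$ preserves admissibility, so by Lemma 6 this holds if and only if every linear interval is $k$-admissible. ∎
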